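\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Card}{Card}

\begin{document}
\begin{frontmatter}

\title{Tree sets in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the tree condition on extension graphs allows in higher dimension.
We consider the minimal aperiodic $\Z^d$-shifts in which the extension graphs of all large rectangular patterns are trees.
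We prove that they are exactly the finite-to-one factors of products of one-dimensional shifts with the same property and of codings of rotations on finitely many circles.
In dimension at least $2$, this yields a characterization of the codings of rotations by extension graphs alone.
It also shows that an irreducible example can have no lattice symmetry other than the central symmetry found in specular sets.
The main tool is a gap theorem for factor maps in dimension one.
\end{abstract}

\begin{keyword}
Tree sets; Specular sets; Dendric shifts; Multidimensional words; Discrete planes; Asymptotic pairs.
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Tree sets were introduced in~\cite{Acyclic} to explain why the links between Sturmian words, bifix codes and free groups found in~\cite{Bifix} hold for many other languages.
They are defined by a local condition: the left and right extensions of every word form a tree.
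The specular sets of~\cite{Specular} add a reflection to the shift and thereby include the natural codings of linear involutions.
The shifts defined by all these sets belong to the class of eventually dendric shifts of~\cite{DolcePerrin}.
This class is very large. It contains the Arnoux--Rauzy shifts and the codings of regular interval exchanges of any genus, and so it has members which are weakly mixing~\cite{AvilaForni} or not uniquely ergodic~\cite{Keane}.

In this paper we add further translations to the shift, instead of a reflection.
A rectangular pattern of a $\Z^d$-shift can be extended across two opposite faces, and this gives an extension graph in each direction.
We call the shift eventually dendric if these graphs are trees for all large rectangles.
Discrete planes have this property, and it is natural to look for other examples, which would be related to them as Arnoux--Rauzy words and linear involutions are related to Sturmian words.
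We prove that, apart from products and other codings of rotations, there are none.

Our main results are Theorems~\ref{thmRigidity} and~\ref{thmStructure}, which we call the Rigidity Theorem and the Structure Theorem.
The second one is a complete classification.
A minimal aperiodic $\Z^d$-shift is eventually dendric if and only if it is a finite-to-one factor of a product in which each term is either a one-dimensional eventually dendric shift or a coding, by a step function, of rotations on a finite union of circles.
The first one treats the irreducible case, under a hypothesis on a single direction: if $d\ge2$, if the horizontal shift is minimal and if the horizontal strips are eventually dendric with subexponentially growing slopes, then the shift is a coding of rotations.
No circle, order or metric appears in the hypotheses, and no bound is put on the alphabet or on the leading coefficient of the complexity.

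Two kinds of earlier results are close to ours.

The first kind concerns multidimensional Sturmian words.
Berth\'e and Vuillon~\cite{BertheVuillon} studied the codings of discrete planes and described the uniformly recurrent words of rectangle complexity $mn+n$.
Barbieri and Labb\'e~\cite{BarbieriLabbe}, continuing~\cite{LabbeReutenauer}, characterized multidimensional Sturmian configurations by their complexity on all connected supports, given an asymptotic pair which satisfies a flip condition.
They use extension graphs at two sites, and they propose to view these configurations as multidimensional analogues of dendric words.
Here only rectangles are used, and the homoclinic pairs are a conclusion and not an assumption.
In particular we characterize the codings of rotations as the shifts which are eventually dendric in every basis of $\Z^d$ (Theorem~\ref{thmBases}).

The second kind concerns commuting maps.
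Novak~\cite{Novak} proved that a minimal interval exchange has a virtually cyclic centralizer in the group of interval exchanges, unless it is essentially a rotation (see also~\cite{DFG}).
His setting provides an interval on which all the maps have finitely many discontinuities.
In ours, the difficulty is to obtain such a finiteness property.
It comes from a one-dimensional result (Theorem~\ref{thmGap}): a factor map between minimal eventually dendric shifts which less than doubles the slope of the complexity can only identify points which differ at finitely many positions.
Its proof is combinatorial, but it is guided by the $\R$-trees dual to laminations~\cite{CHL} and by their indecomposability~\cite{Reynolds}.
We also use the idea, taken from~\cite{DDMP}, that commuting maps permute finitely many asymptotic orbits.

The sections are arranged as follows.
Section~\ref{secPrelim} contains the definitions.
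In Section~\ref{secModule} we translate the tree condition into the finite generation of a graded module, and deduce some finiteness properties.
Section~\ref{secOne} is about dimension one. It contains the Gap Theorem and a criterion for a shift to have a union of circles as a quotient (Proposition~\ref{propCircle}).
The Rigidity Theorem is proved in Section~\ref{secRigidity} and the Structure Theorem in Section~\ref{secStructure}.
Finally, Section~\ref{secSpecular} gives the characterization of the codings of rotations and determines their symmetries.

\section{Preliminaries}\label{secPrelim}

In this section we fix the notation, define extension graphs in dimension $d$ and describe the codings of rotations.

\subsection{Shifts}

Let $A$ be a finite alphabet and let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$.
The group $\Z^d$ acts on $A^{\Z^d}$ by $(T^vx)_u=x_{u+v}$, and we write $T_i=T^{e_i}$.
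A \emph{shift} is a nonempty closed invariant set $X\subset A^{\Z^d}$.
It is \emph{minimal} if every orbit is dense, and \emph{aperiodic} if $T^vx\ne x$ for all $x\in X$ and $v\ne0$.
A \emph{factor map} is a continuous equivariant surjection. A factor map between shifts is given by a local rule.

A \emph{pattern} on a finite set $F\subset\Z^d$ is the restriction to $F$ of a point of $X$.
The points with a given restriction form an \emph{$F$-cylinder}, and $P(F)$ is the number of patterns on $F$.
Let $\C(X)$ be the algebra of locally constant real functions on $X$.
For any $F\subset\Z^d$, let $V_F=V_F(X)$ be the set of $f\in\C(X)$ such that $f(x)$ depends only on the restriction of $x$ to $F$.
If $F$ is finite, then $\dim V_F=P(F)$.
In general, by compactness, $V_F$ is the union of the spaces $V_{F'}$ for $F'\subset F$ finite.

For $J\subset\{1,\ldots,d\}$, let $J^c$ be its complement and let $\Z^J$ be the group generated by the $e_i$ with $i\in J$.
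Given a finite set $F\subset\Z^{J^c}$, the restrictions of the points of $X$ to $F+\Z^J$ form a $\Z^J$-shift on the alphabet $A^F$.
It is the \emph{slab} with directions $J$ and \emph{cross-section} $F$. When $J=\{i\}$ we call it a \emph{strip} in direction $i$.

Let $J_1,\ldots,J_k$ be a partition of $\{1,\ldots,d\}$ and let $Y_l$ be a $\Z^{J_l}$-shift for each $l$.
The \emph{product} $Y_1\times\cdots\times Y_k$ is the $\Z^d$-shift in which the point $(y^1,\ldots,y^k)$ has the letter $(y^1_{u_1},\ldots,y^k_{u_k})$ at position $u_1+\cdots+u_k$, for $u_l\in\Z^{J_l}$.

\subsection{Extension graphs}

A \emph{box} is a product of nonempty intervals of $\Z$. It is \emph{$t$-large} if each interval has at least $t$ elements.
For $n=(n_1,\ldots,n_d)$ we write $P(n)$ and $V_n$ for the objects attached to the box $\prod_i[0,n_i-1]$.

Let $w$ be a pattern on a box $B$ and let $1\le i\le d$. Set $B^-=B\cup(B-e_i)$ and $B^+=B\cup(B+e_i)$.
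The \emph{extension graph} $\E_i(w)$ is the following bipartite graph.
Its vertices are the patterns on $B^-$ and the patterns on $B^+$ which extend $w$.
Each pattern on $B^-\cup B^+$ which extends $w$ is an edge, joining its two restrictions.

The shift $X$ is \emph{eventually dendric} if there is a \emph{threshold} $t\ge1$ such that $\E_i(w)$ is a tree for every $i$ and every pattern $w$ on a $t$-large box.
It is \emph{eventually acyclic} if, for some $t$, these graphs have no cycle.
For $d=1$ the first notion is that of~\cite{DolcePerrin}, and the shift defined by a tree set or by a specular set has threshold $1$.
A product of eventually dendric shifts is eventually dendric, since each of its extension graphs is an extension graph of one of its terms.

As in dimension one~\cite{Cassaigne}, the number $P(n+2e_i)-2P(n+e_i)+P(n)$ is the sum, over the patterns $w$ of size $n$, of the number of edges of $\E_i(w)$ minus its number of vertices plus one.
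Thus, in an eventually acyclic shift, $P$ is concave in each variable as long as all variables are at least $t$.
In this range, replacing $n_i$ by $t+1$ divides $P(n)$ by at most $n_i$.
Since $P$ is nondecreasing, there is a constant $K$ such that
\begin{equation}\label{eqBound}
P(n)\le K\,n_1\cdots n_d\qquad\text{for all }n_1,\ldots,n_d\ge1.
\end{equation}
If $d=1$ and $X$ is eventually dendric, then $P(n+1)-P(n)$ is eventually equal to an integer, called the \emph{slope} of $X$. It is positive if $X$ is infinite.

\subsection{Rotation shifts}

Let $G=\Gamma\times\R/\Z$, with $\Gamma$ a finite abelian group, and let $\alpha:\Z^d\to G$ be a group morphism with dense image.
Let $\Phi\subset G$ be finite and let $\kappa:G\setminus\Phi\to A$ be locally constant.
Choose $g\in G$ such that $g+\alpha(\Z^d)$ avoids $\Phi$.
The orbit closure of the configuration
\[
x_v=\kappa(g+\alpha(v))\qquad(v\in\Z^d)
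\]
is called a \emph{rotation shift}.

\begin{example}
Let $0<\alpha_1,\ldots,\alpha_d<1$ be such that $1,\alpha_1,\ldots,\alpha_d$ are rationally independent.
Take $G=\R/\Z$ and $\alpha(v)=\sum v_i\alpha_i$.
For $0<g<1$, let $\kappa(g)$ be the number of $i$ such that $g+\alpha_i>1$.
We obtain the Sturmian configurations of~\cite{BarbieriLabbe}.
For $d=2$ they code discrete planes and have complexity $mn+m+n$.
\end{example}

\begin{proposition}\label{propRotation}
Every rotation shift is a factor of an eventually acyclic shift.
\end{proposition}

\begin{proof}
Add finitely many points to $\Phi$, outside $g+\alpha(\Z^d)$, so that the components of $G\setminus\Phi$ are arcs of length less than $1/2$.
The coding by these arcs has the given shift as a factor.
An intersection of such arcs is empty or an arc.
So in the new coding, each pattern $w$ on a box corresponds to an open arc, and $\E_i(w)$ is the intersection graph of two families of pairwise disjoint open subarcs of it.

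Suppose that this graph has a cycle, and consider in the cycle a subarc whose right end is leftmost.
Its two neighbours both contain the points just to the left of this end.
This is impossible, since they belong to the same family.
\end{proof}

\section{A finiteness property}\label{secModule}

This section shows that the tree condition amounts to the finite generation of a module, and draws the consequences needed later.
Commutative algebra was brought to multidimensional words of low complexity in~\cite{KariSzabados}, and a link between connected extension graphs and coboundaries appears in~\cite{BCE}.

\subsection{The graded module of a shift}

For a box $B$ and a direction $i$, consider the linear maps
\begin{equation}\label{eqComplex}
V_B\longrightarrow V_{B^-}\oplus V_{B^+}\longrightarrow V_{B^-\cup B^+},\qquad f\mapsto(f,f),\quad(g,h)\mapsto g-h.
\end{equation}
This complex is the direct sum, over the patterns $w$ on $B$, of the complexes which go from the constants to the functions on the vertices of $\E_i(w)$, and from there to the functions on its edges.
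Hence all the graphs $\E_i(w)$ are connected if and only if $V_{B^-}\cap V_{B^+}=V_B$, and they are all acyclic if and only if $V_{B^-}+V_{B^+}=V_{B^-\cup B^+}$.

Let $\V_t(X)$ be the direct sum of the spaces $V_n$ with $n_1,\ldots,n_d\ge t$.
Define $\xi_i,\eta_i:V_n\to V_{n+e_i}$ by $\xi_if=f$ and $\eta_if=f\circ T_i$.
These maps commute, so $\V_t(X)$ is a $\Z^d$-graded module over the polynomial ring $\R[\xi_1,\eta_1,\ldots,\xi_d,\eta_d]$, which is Noetherian.

\begin{proposition}\label{propModule}
The following conditions on a shift $X$ are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is eventually dendric.
\item[\rm(ii)] $X$ is eventually acyclic.
\item[\rm(iii)] The module $\V_t(X)$ is finitely generated for some $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii).
Under (ii), we have $V_{n+2e_i}=\xi_iV_{n+e_i}+\eta_iV_{n+e_i}$ when all $n_j\ge t$.
So $\V_t(X)$ is generated by the $V_n$ with $n\in\{t,t+1\}^d$, which gives (iii).

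Assume (iii) and write $\V=\V_t(X)$.
The complexes~\eqref{eqComplex} for $t$-large boxes are homogeneous components of the complex
\[
\V\longrightarrow\V\oplus\V\longrightarrow\V,\qquad f\mapsto(\eta_if,\xi_if),\quad(g,h)\mapsto\xi_ig-\eta_ih.
\]
The cokernel of the second map is annihilated by $\xi_i$ and $\eta_i$.
So is the homology in the middle: if $\xi_ig=\eta_ih$, then $\xi_i(g,h)$ and $\eta_i(g,h)$ are the images of $h$ and $g$.
Both modules are finitely generated.
Hence they vanish in all degrees whose $i$-th coordinate is large enough. This proves (i).
\end{proof}

In dimension one, the invariance of the class under conjugacy is due to Dolce and Perrin~\cite{DolcePerrin}, and factors are the subject of work of Espinoza and Leroy presented in~\cite{EspinozaLeroy}.
We claim no novelty for the case $d=1$ of the next statement.

\begin{corollary}\label{corFinite}
Let $X$ be an eventually dendric shift.
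\begin{enumerate}
\item[\rm(i)] Every shift which is a factor of $X$ is eventually dendric.
\item[\rm(ii)] Every invariant subalgebra of $\C(X)$ containing the constants has the form $\{f\circ q\mid f\in\C(Q)\}$, where $q$ is a factor map from $X$ onto a shift $Q$.
\item[\rm(iii)] $X$ has finitely many minimal subsets.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $\varphi:X\to Y$ be a factor map.
After composing it with a translation, we may assume that its local rule reads the box $[0,k]^d$.
Then $f\mapsto f\circ\varphi$ sends $V_n(Y)$ injectively into $V_{n+(k,\ldots,k)}(X)$.
So $\V_t(Y)$ is isomorphic to a submodule of $\V_t(X)$, and it is finitely generated.

(ii) By Proposition~\ref{propModule}, $\C(X)$ is a finitely generated module over the Noetherian ring $\R[\Z^d]$.
The subalgebra is a submodule, so it has finitely many generators $f_1,\ldots,f_k$.
Take $q(x)_v=(f_1(T^vx),\ldots,f_k(T^vx))$.

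(iii) Each minimal subset carries an invariant probability measure, and measures with disjoint supports are linearly independent.
But an invariant measure is determined by its values on a finite set of generators of $\C(X)$.
\end{proof}

By Proposition~\ref{propRotation}, it follows that rotation shifts are eventually dendric.

\subsection{Slabs}

\begin{proposition}\label{propSlabs}
Let $X$ be a minimal eventually dendric shift with threshold $t$, and let $J\subset\{1,\ldots,d\}$ be nonempty.
\begin{enumerate}
\item[\rm(i)] A slab with directions $J$ whose cross-section is a $t$-large box is eventually dendric. It is the disjoint union of finitely many minimal eventually dendric shifts, called its components.
\item[\rm(ii)] There is a factor map $q_J$ from $X$ onto a minimal eventually dendric shift $Q_J$, whose fibers are exactly the $\Z^J$-minimal subsets of $X$.
\item[\rm(iii)] For every finite $F\subset\Z^d$, the set of restrictions to $F$ of the points of $q_J^{-1}(z)$ is a locally constant function of $z\in Q_J$.
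\end{enumerate}
\end{proposition}

\begin{proof}
The extension graphs of such a slab are extension graphs of $X$.
So the slab is eventually dendric and has finitely many minimal subsets.
Consider the set of $x\in X$ whose image in every such slab lies in a minimal subset.
It is closed and $\Z^d$-invariant, and it contains every $\Z^J$-minimal subset of $X$. Hence it is $X$.
Thus each slab is the union of its minimal subsets.
These are clopen and invariant, so a large pattern occurs in only one of them, and has there the same extension graphs as in the slab. This proves (i).

Apply Corollary~\ref{corFinite} to the algebra of $\Z^J$-invariant functions, and let $q_J$ be the resulting map.
Every function of $\C(X)$ factors through a slab.
So $q_J(x)=q_J(x')$ if and only if $x$ and $x'$ lie in the same component of every slab, that is, if and only if $x'$ is in the closure of the $\Z^J$-orbit of $x$. This proves (ii).
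Finally, $F$ is contained in the support of some slab, and the component of this slab onto which $q_J^{-1}(z)$ is mapped is a locally constant function of $z$.
\end{proof}

\section{Factor maps in dimension one}\label{secOne}

We prove here the two one-dimensional results on which the Rigidity Theorem rests (Theorem~\ref{thmGap} and Proposition~\ref{propCircle}).
Throughout the section, $Y$ is an infinite minimal eventually dendric $\Z$-shift with slope $s$ and threshold $t$, and $T=T_1$.

\subsection{Asymptotic points}

Two points are \emph{right asymptotic} if they agree on some half-line $[m,\infty)$, \emph{left asymptotic} if they agree on some half-line $(-\infty,m]$, and \emph{homoclinic} if both hold.
A \emph{ray} is an infinite word $y_{[0,\infty)}$ with $y\in Y$.
Let $\ell(u)$ be the number of letters $a$ such that $au$ is a ray. The ray $u$ is \emph{special} if $\ell(u)\ge2$.
Distinct rays have distinct long prefixes, so counting the left extensions of long words gives $\sum_u(\ell(u)-1)\le s$.
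The statements below have mirror versions, which we use freely.

\begin{lemma}\label{lemAsymptotic}
Each class of right asymptotic points has at most $s+1$ elements.
The points whose class is not a singleton form finitely many orbits.
\end{lemma}

\begin{proof}
The points $y$ with $y_{[0,\infty)}=u$ are the infinite branches of the tree of left extensions of $u$.
This tree branches at the words $w$ such that $wu$ is special.
Distinct words $w$ give distinct rays $wu$, since $u$ is not periodic.
So the tree has at most $s+1$ infinite branches. The first assertion follows.
For the second one, a point whose class is not a singleton has a shift $y$ such that $y_{[0,\infty)}$ is special.
\end{proof}

Let $I=[a,b]$ be an interval.
A \emph{right $I$-class} is a class, with at least two elements, of the relation of agreeing on $[a,\infty)$.
A \emph{left $I$-class} is defined in the same way with $(-\infty,b]$.
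An \emph{$I$-class} is one or the other.
There are countably many $I$-classes. Each one is finite and is contained in an $I$-cylinder.
No set is both a left and a right $I$-class.

The next lemma says that the $I$-classes link the points of each $I$-cylinder in a tree-like way.

\begin{lemma}\label{lemTree}
Assume that $I$ has at least $t$ elements.
\begin{enumerate}
\item[\rm(i)] Every $f\in\C(Y)$ is constant on all but finitely many $I$-classes.
\item[\rm(ii)] If $f\in\C(Y)$ is constant on each $I$-class contained in an $I$-cylinder $U$, then $f$ is constant on $U$.
\item[\rm(iii)] For every $I$-class $C$ and every function $k:C\to\R$, there is $h\in\C(Y)$ such that $h-k$ is constant on $C$ and $h$ is constant on every other $I$-class.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eqCech}
V_{[a,\infty)}\cap V_{(-\infty,b]}=V_I\qquad\text{and}\qquad V_{[a,\infty)}+V_{(-\infty,b]}=\C(Y).
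\end{equation}
By~\eqref{eqComplex}, the spaces $V_{[c,e-1]}$ and $V_{[c+1,e]}$ have intersection $V_{[c+1,e-1]}$ and sum $V_{[c,e]}$, provided that $[c+1,e-1]$ has at least $t$ elements.
So $\C(Y)$ is spanned by the spaces $V_{[c,c+t]}$.
Each interval $[c,c+t]$ lies in $[a,\infty)$ or in $(-\infty,b]$, whence the second equality.

For the first one, take $f$ in the intersection, and a minimal interval $[c,e]\supset I$ such that $f\in V_{[c,e]}$.
Suppose that $c<a$, and let $e'\ge e$ be least such that $f\in V_{[c+1,e']}$.
Then $e'>e$, and $f\in V_{[c,e'-1]}\cap V_{[c+1,e']}=V_{[c+1,e'-1]}$, a contradiction.
So $c=a$, and in the same way $e=b$.

(i) Let $f\in V_{[a-m,\infty)}$.
If $f$ is not constant on the right $I$-class of $y$, then $y_{[a-j,\infty)}$ is special for some $0\le j<m$. There are finitely many such $y$.

(ii) The function equal to $f$ on $U$ and to $0$ elsewhere lies in $V_{[a,\infty)}\cap V_{(-\infty,b]}=V_I$.

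(iii) Say that $C$ is a right class. Extend $k$ to some $f\in\C(Y)$.
By (i), for $m$ large, the $[a,m]$-cylinder containing $C$ avoids all other right $I$-classes on which $f$ is not constant.
Multiply $f$ by the indicator function of this cylinder, and write the product as $h'+h$ with $h'\in V_{[a,\infty)}$ and $h\in V_{(-\infty,b]}$.
Then $h$ has the required properties.
\end{proof}

\subsection{Gap Theorem}

\begin{theorem}[Gap Theorem]\label{thmGap}
Let $\varphi:Y'\to Y$ be a factor map between infinite minimal eventually dendric $\Z$-shifts, of slopes $s'$ and $s$.
If $s'<2s$, then two points of $Y'$ are right (resp.\ left) asymptotic if and only if their images are.
In particular, two points with the same image are homoclinic.
\end{theorem}

\begin{proof}
Replacing $Y'$ by a higher block presentation, which does not change its slope, we may assume that $\varphi$ acts letter by letter.
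Fix an interval $I=[a,b]$ which contains $0$ and is longer than both thresholds.
The map $\varphi$ sends a right (resp.\ left) $I$-class of $Y'$ to a point or into a right (resp.\ left) $I$-class of $Y$.

Let $D\subset Y$ be the invariant set of points with at least two preimages.
For an interval $I'$, let $\B_{I'}$ be the algebra of the functions $g\in\C(Y)$ which are constant on $C\cap D$ for every $I'$-class $C$ of $Y$.
It contains $V_{I'}(Y)$ and it grows with $I'$. If $g\in\B_{I'}$, then $g\circ T\in\B_{I'+1}$.

\medskip\noindent
\emph{Step 1. If $U\ne U'$ are $I$-cylinders of $Y'$, then every $g\in\B_I$ is constant on $\Delta=\varphi(U)\cap\varphi(U')$.}

Let $C$ be one of the finitely many $I$-classes on which $g$ is not constant.
Since $\Delta\subset D$, there is a number $\gamma_C$ such that $g=\gamma_C$ on $C\cap\Delta$.
Define $k_C$ on $C$ by $k_C=g-\gamma_C$ on $C\cap\varphi(U)$ and $k_C=0$ elsewhere.
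Then $k_C$ vanishes on $C\cap\varphi(U')$.
Apply Lemma~\ref{lemTree}(iii) to each $k_C$, and let $h$ be the sum of the resulting functions.

For every $I$-class $C$ of $Y$, the function $h-g$ is constant on $C\cap\varphi(U)$ and the function $h$ is constant on $C\cap\varphi(U')$.
By Lemma~\ref{lemTree}(ii) applied in $Y'$, the function $(h-g)\circ\varphi$ is constant on $U$ and $h\circ\varphi$ is constant on $U'$.
So $g$ is constant on $\Delta$.

\medskip\noindent
\emph{Step 2. For $c\le e$, the codimension of $\B_{[c,e]}$ is at most $s'-s$ in $\B_{[c-1,e]}$, and it is finite in $\B_{[c,e+1]}$.}

For a ray $u$ of $Y$, let $k_u$ be the number of letters $\lambda$ such that $\lambda u=y_{[-1,\infty)}$ for some $y\in D$.
Let $\rho$ be the sum of the numbers $k_u-1$ over the finitely many rays with $k_u\ge2$.
A function $g\in\B_{[c-1,e]}$ takes a single value on the points $y\in D$ such that $y_{[c-1,\infty)}=\lambda u$.
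It belongs to $\B_{[c,e]}$ if and only if, for each $u$, these $k_u$ values are equal.
So the first codimension is at most $\rho$. The second one is finite by the mirror argument.

It remains to see that $\rho\le s'-s$.
For each $u$ with $k_u\ge2$ and each of its $k_u$ letters $\lambda$, choose $y^{u,\lambda}\in D$ equal to $\lambda u$ on $[-1,\infty)$.
Choose $N\ge1$ such that these rays $u$ have distinct prefixes of length $N$, and such that each $y^{u,\lambda}$ has two preimages which differ on $[-N,N]$.

For $m$ large, let $S_m$ be the set of words of length $m$ of $Y$ which are the image of at least two words of $Y'$.
It has at most $P_{Y'}(m)-P_Y(m)=(s'-s)m+O(1)$ elements.
For $N\le j<m-N$, it contains the restriction of $y^{u,\lambda}$ to $[-j,m-j-1]$.
So, in the tree of suffixes of the words of $S_m$, the prefix of length $m-j$ of $u$ is a node with at least $k_u$ children.
Distinct pairs $(u,j)$ give distinct nodes.
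Counting the leaves of this tree, we get $\Card(S_m)\ge(m-2N)\rho$. Hence $\rho\le s'-s$.

\medskip\noindent
\emph{Step 3. Two points with the same image are homoclinic.}

Otherwise, by symmetry, we may assume that some $y\in Y$ has two preimages which differ at infinitely many positive positions.
Then there are $I$-cylinders $U\ne U'$ of $Y'$ such that $T^ny\in\varphi(U)\cap\varphi(U')$ for infinitely many $n>0$.

Call \emph{atoms} the classes of the relation on $Y$ of not being separated by $\B_I$. They are closed sets.
By Step 1, the forward orbit of $y$ visits some atom $\beta_0$ infinitely often.
Draw an edge from an atom $\beta$ to an atom $\beta'$ if $T\beta$ meets $\beta'$.

If $Tz$ and $Tz'$ lie in distinct atoms, then $z$ and $z'$ are separated by $\B_{[a,b+1]}$.
Suppose that $l$ distinct atoms have at least $o_1,\ldots,o_l$ outgoing edges.
They then contain $\sum o_i$ points which are pairwise separated by the algebra $\B_{[a,b+1]}$.
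On these points, this algebra induces all functions, while $\B_I$ induces a space of dimension at most $l$.
So $\sum(o_i-1)$ is at most the codimension of $\B_I$ in $\B_{[a,b+1]}$, which is finite by Step 2.
Thus every atom has finitely many outgoing edges, and all but finitely many atoms have only one.

Mark $\beta_0$ and the atoms with several outgoing edges.
From its first visit to $\beta_0$ on, the path followed by $y$ is a concatenation of finite paths, each going from a marked atom to the next marked atom.
Such a finite path is determined by its first edge, so there are finitely many of them.
Hence the forward orbit of $y$ lies in a finite union of atoms.
This union is closed, so by minimality it is $Y$. Therefore $\B_I$ has finite dimension.
By Step 2,
\[
P_Y([a-m,b])\le\dim\B_{[a-m,b]}\le\dim\B_I+m(s'-s)
\]
for all $m\ge0$. This gives $s\le s'-s$, contrary to the hypothesis.

\medskip\noindent
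\emph{Step 4. Two points with right asymptotic images are right asymptotic.}

For $y,y'\in Y$, write $y\sim y'$ if they have right asymptotic preimages.
By Step 3, this does not depend on the choice of the preimages, so $\sim$ is an invariant equivalence relation.
Suppose that $y,y'$ are right asymptotic and that $y\not\sim y'$.
For $n$ large, $T^ny$ and $T^ny'$ lie in a right $I$-class $C_n$.
The classes $C_n$ are pairwise distinct, since $y$ is not ultimately periodic.

Let $h_n$ be given by Lemma~\ref{lemTree}(iii) for the class $C_n$ and the indicator function of $\{z\in C_n\mid z\sim T^ny\}$.
It is not constant on $C_n$, and it is constant on the other $I$-classes. So the $h_n$ are linearly independent.
On the other hand, the image of a right $I$-class of $Y'$ lies in a single class of $\sim$.
So $h_n\circ\varphi$ is constant on all $I$-classes of $Y'$.
By Lemma~\ref{lemTree}(ii), all these functions lie in the finite-dimensional space $V_I(Y')$, a contradiction.

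The case of left asymptotic images is symmetric, and the converse implications are obvious.
\end{proof}

The inequality $s'<2s$ cannot be weakened, as the next example shows.

\begin{example}\label{exDouble}
Let $Y'$ be the minimal shift defined by the recurrent specular set obtained by doubling the Fibonacci set in~\cite[Section 4.4]{Specular}.
It has alphabet $\{a,b,c,d\}$ and slope $2$, and it is invariant under the permutation $\tau=(a\,c)(b\,d)$ of the letters.
Identifying $a$ with $c$ and $b$ with $d$ maps it onto the Fibonacci shift, which has slope $1$.
The points $y$ and $\tau y$ have the same image and differ at every position.
\end{example}

\subsection{Circles}

Recall that a \emph{continuum} is a nonempty compact connected metric space, and that a \emph{dendrite} is a locally connected continuum which contains no simple closed curve.
We use the following classical facts~\cite[Chapters VIII and X]{Nadler}.
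A compact metric space which is, for each $\epsilon>0$, a finite union of continua of diameter less than $\epsilon$ is locally connected.
In a dendrite, two distinct points are the ends of a unique arc, and a finite union of arcs is a finite graph.
Every continuous map from a dendrite to itself has a fixed point.

\begin{proposition}\label{propCircle}
Assume that any two right or left asymptotic points of $Y$ are homoclinic.
Then the quotient $\hat Y$ of $Y$ by the homoclinic relation is a finite disjoint union of circles.
Moreover, every $f\in\C(Y)$ induces a locally constant function on the complement of a finite subset of $\hat Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemAsymptotic}, the pairs of distinct homoclinic points form finitely many orbits.
So there is an $L$ such that two homoclinic points differ only inside an interval with $L$ elements.
Also, a given $f\in\C(Y)$ separates only finitely many homoclinic pairs.
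It follows that the homoclinic relation is closed.
Thus $\hat Y$ is an infinite compact metrizable space, on which $T$ induces a minimal homeomorphism.
Denote by $\hat E$ the image in $\hat Y$ of a set $E\subset Y$.
The images of the level sets of $f$ are closed, cover $\hat Y$ and overlap in a finite set. This proves the last assertion.

Let $I$ be an interval with at least $\max(t,L)$ elements, and let $U$ be an $I$-cylinder.
Two homoclinic points of $U$ cannot differ on both sides of $I$.
So the $I$-classes in $U$ are pairwise disjoint, and they are exactly the traces on $U$ of the homoclinic classes which meet $U$ at least twice.
By Lemma~\ref{lemTree}(ii), $\hat U$ is connected.
The same is true for all longer intervals, so $\hat U$ and $\hat Y$ are locally connected.

We claim that $\hat U$ is a dendrite.
Suppose that it contains a simple closed curve $\Sigma$.
Since there are countably many $I$-classes, we can choose $y\ne y'$ in $U$, belonging to no $I$-class, whose images lie on $\Sigma$.
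Let $f\in\C(Y)$ separate them.
By Lemma~\ref{lemTree}, the function $f$ is equal on $U$ to a constant plus a finite sum of functions $h_C$, where $C\subset U$ is an $I$-class and $h_C$ is constant on all other $I$-classes.
One of these functions $h_C$ separates $y$ and $y'$.
It induces a locally constant function on $\hat U\setminus\hat C$, where $\hat C$ is a single point.
But $\Sigma\setminus\hat C$ is connected and contains the images of $y$ and $y'$. This proves the claim.

Thus $\hat Y$ is the union of finitely many dendrites $\hat U$, which overlap in a finite set $\Psi$.
A simple closed curve in $\hat Y$ is a union of arcs, each joining two points of $\Psi$ inside one of these dendrites.
There are finitely many such arcs.
So the union of all simple closed curves is a finite graph, and it is invariant under $T$.

If this graph is empty, then the finitely many connected components of $\hat Y$ are dendrites, and a power of $T$ has a fixed point.
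This is impossible in an infinite minimal system.
So the graph is the whole of $\hat Y$, by minimality.
The set of its points with no neighbourhood homeomorphic to $\R$ is finite and invariant, hence empty.
\end{proof}

\section{Rigidity Theorem}\label{secRigidity}

We now turn to higher dimension and treat the irreducible case.
The tree condition is needed here in one direction only, and the threshold may depend on the strip.

\begin{theorem}[Rigidity Theorem]\label{thmRigidity}
Let $d\ge2$, and let $X$ be a minimal aperiodic $\Z^d$-shift in which $T_1$ has finitely many minimal subsets.
Let $Y_n$ be the strip in direction $1$ with cross-section $[-n,n]^{d-1}$.
Assume that $Y_n$ is eventually dendric for all large $n$, and that its slope $s_n$ satisfies $\limsup s_n^{1/n}\le1$.
Then $X$ is a rotation shift.

More precisely, the data $G,\alpha,\Phi,\kappa$ can be chosen with $\alpha$ injective and with the following property.
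The maximal equicontinuous factor of $X$ is a map $\theta:X\to G$ such that $\theta(T^vx)=\theta(x)+\alpha(v)$, and $x_0=\kappa(\theta(x))$ whenever $\theta(x)\notin\Phi$.
\end{theorem}

\begin{proof}
Let $X^1,\ldots,X^k$ be the $T_1$-minimal sets.
Their union is closed and $\Z^d$-invariant, so they form a clopen partition of $X$, and $\Z^d$ permutes them transitively.
For $n$ large, their images $Y_n^1,\ldots,Y_n^k$ in $Y_n$ are disjoint, and so they are minimal eventually dendric shifts.
They are also infinite for $n$ large.
Indeed, if $Y_n^j$ were finite for all $n$, then by transitivity $Y_0$ would be finite, and a power of $T_1$ would fix every point of $X$.

Let $s_n^j\ge1$ be the slope of $Y_n^j$.
It is nondecreasing in $n$, and $\prod_js_n^j\le s_n^k$ grows subexponentially.
So we can fix a large $n$ such that $s_{n+1}^j<2s_n^j$ for all $j$.
Set $Y=Y_n$ and let $\pi:X\to Y$ be the restriction map.
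Write $x\sim_+x'$ if $\pi(x)$ and $\pi(x')$ are right asymptotic, and $x\sim_-x'$ if they are left asymptotic.

\medskip\noindent
\emph{The relations $\sim_+$ and $\sim_-$ are $\Z^d$-invariant.}
They are clearly invariant under $T_1^{\pm1}$.
If $x\sim_+x'$, then $x$ and $x'$ lie in the same set $X^j$.
By Theorem~\ref{thmGap} applied to $Y_{n+1}^j\to Y_n^j$, their images in $Y_{n+1}$ are right asymptotic.
So $T_i^{\pm1}x\sim_+T_i^{\pm1}x'$ for $i\ge2$. The same argument applies to $\sim_-$.

It follows that, if $x\sim_+x'$, the distance between $T_1^mx$ and $T_1^mx'$ tends to $0$ as $m\to+\infty$. In particular,
\begin{equation}\label{eqFree}
T^vx\sim_+x\quad\Longrightarrow\quad v=0,
\end{equation}
because every limit point of the sequence $(T_1^mx)_{m\ge0}$ is then fixed by $T^v$.

\medskip\noindent
\emph{The two relations coincide.}
Suppose that $x\sim_+x'$ and $x\not\sim_-x'$.
For every $m\in\Z$, the pair $(T_2^mx,T_2^mx')$ has the same two properties.
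So $\pi(T_2^mx)$ is right asymptotic to a point different from itself.
By Lemma~\ref{lemAsymptotic}, such points form finitely many orbits in $Y$.
Hence $\pi(T_2^mx)=\pi(T_1^lT_2^{m'}x)$ for some $l$ and some $m\ne m'$.
This contradicts~\eqref{eqFree}. The other inclusion is proved symmetrically.

\medskip\noindent
\emph{Construction of the rotations.}
We can now apply Proposition~\ref{propCircle} to each $Y_n^j$.
The quotient of $X$ by $\sim_+$ is the quotient $\hat Y$ of $Y$ by the homoclinic relation, and it is a finite disjoint union of circles.
Since $\sim_+$ is invariant, $\Z^d$ acts minimally on $\hat Y$ by homeomorphisms.

The first return map of $T_1$ to each circle is minimal, so by Poincar\'e's theorem it is conjugate to an irrational rotation.
Choose $p\ge1$ such that $T_1^p$ preserves every circle.
Then $T_1^p$ has a unique invariant probability measure on each circle, and this measure has full support and no atom.
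Use it as arc length, and put distinct circles at distance $1$.
Every $T^v$ commutes with $T_1^p$, so it permutes these measures and is an isometry of $\hat Y$.

Let $G$ be the closure of the image of $\Z^d$ in the isometry group of $\hat Y$, and let $\alpha:\Z^d\to G$ be the natural morphism.
The compact abelian Lie group $G$ acts faithfully and transitively on $\hat Y$, hence freely.
So $G$ can be identified with $\hat Y$, and it has the form $\Gamma\times\R/\Z$.
Let $\theta:X\to G$ be the quotient map. The morphism $\alpha$ is injective by~\eqref{eqFree}.
The factor $\theta$ is equicontinuous, and it identifies only points which are asymptotic under $T_1$. So it is the maximal equicontinuous factor.

Finally, the letter $x_0$ is a locally constant function of $\pi(x)$.
By Proposition~\ref{propCircle}, there are a finite set $\Phi\subset G$ and a locally constant map $\kappa$ on $G\setminus\Phi$ such that $x_0=\kappa(\theta(x))$ when $\theta(x)\notin\Phi$.
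Choose $x$ such that $\theta(x)+\alpha(\Z^d)$ avoids $\Phi$.
Then $x_v=\kappa(\theta(x)+\alpha(v))$ for all $v$, and $X$ is the orbit closure of $x$.
\end{proof}

By Proposition~\ref{propSlabs} and~\eqref{eqBound}, the hypotheses on the strips hold in every minimal eventually dendric shift, with $s_n=O(n^{d-1})$.

\section{Structure Theorem}\label{secStructure}

In this section we split an arbitrary minimal aperiodic eventually dendric shift into irreducible ones, and we obtain the classification (Theorem~\ref{thmStructure}).

\subsection{Transverse directions}

The next result says that a direction which moves the fibers of $q_J$ acts equicontinuously along them.

\begin{proposition}\label{propTransverse}
Let $X$ be a minimal eventually dendric shift, and let $q=q_J$ and $Q=Q_J$ be as in Proposition~\ref{propSlabs}.
Assume that $T_j$ has infinite order on $Q$.
For every finite set $F\subset\Z^d$ there is a finite set $F'$ such that two points of the same fiber of $q$ which agree on $F'$ also agree on $F+\Z e_j$.
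\end{proposition}

\begin{proof}
We first find a strip of $Q$ in direction $j$ which has no periodic point.
For $n$ large, the strip with cross-section $[-n,n]^{d-1}$ is a finite union of minimal shifts, by Proposition~\ref{propSlabs} applied to $Q$.
So the set of $z\in Q$ whose image in it is not periodic is clopen.
These sets increase with $n$, and their union is $\Z^d$-invariant.
It is not empty, since otherwise the strips would be finite and $T_j$ would have finite order on $Q$.
So the union is $Q$, and by compactness one of the sets is $Q$. Fix the corresponding strip.

Let $F_0$ be a box in the directions other than $j$, and set $F_m=F_0+[-m,m]e_j$.
We take $F_0$ so large that $F\subset F_0+\Z e_j$ and that, for some $r$ and all $m$, the restriction of $x$ to $F_{m+r}$ determines the word read on $[-m,m]$ in the chosen strip of $q(x)$.
Let $N_m(z)$ be the number of restrictions to $F_m$ of the points of $q^{-1}(z)$.
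It is nondecreasing in $m$, and it is locally constant in $z$ by Proposition~\ref{propSlabs}(iii).
Its supremum $N(z)$ is the number of restrictions to $F_0+\Z e_j$, so $N$ is invariant under $T_j$.

Let $Q'$ be a $T_j$-minimal subset of $Q$.
Its image in the chosen strip is infinite, so it has at least $2m+1$ words of length $2m+1$.
The fibers over points which give distinct words have no common pattern on $F_{m+r}$.
By~\eqref{eqBound}, there is therefore $z\in Q'$ such that
\[
N_m(z)\le N_{m+r}(z)\le\frac{P(F_{m+r})}{2m+1}\le K',
\]
where $K'$ does not depend on $m$.
By compactness, the closed invariant set $\{z\in Q'\mid N(z)\le K'\}$ is not empty, so it is $Q'$.
The set where $N$ reaches its maximum on $Q'$ is then open in $Q'$ and invariant, so $N$ is constant on $Q'$.
By compactness again, there is an $m$ such that $N_m=N_{m+1}=N$ on $Q'$.

The set $\{z\in Q\mid N_m(z)=N_{m+1}(z)\}$ is clopen and contains $Q'$.
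By Proposition~\ref{propSlabs}(ii) applied to $Q$ and $\{j\}$, the set $Q'$ is a fiber of a factor map which is constant along the orbits of $T_j$.
So our clopen set contains a $T_j$-invariant clopen neighbourhood $O$ of $Q'$.
Two points of a fiber over $O$ which agree on $F_m$ agree on $F_{m+1}$.
Their images by $T_j^{\pm1}$ then agree on $F_m$ and still lie over $O$.
By induction, the two points agree on $F_0+\Z e_j$.

The $T_j$-minimal sets cover $Q$, so finitely many of the sets $O$ cover $Q$.
We take $F'=F_m$ with the largest of the corresponding integers $m$.
\end{proof}

\subsection{Splitting}

Let $X$ be a minimal aperiodic eventually dendric shift.
Let $J$ be the set of $i$ such that $T_i$ has finite order on $Q_{\{1\}}$. It contains $1$, and we call it the \emph{block} of the first direction.
The group $\Z^J$ acts on $Q_{\{1\}}$ through a finite group $H$, and the $\Z^J$-minimal subsets of $X$ are the preimages of the orbits of $H$.
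So each fiber of $q_J$ is a finite union of $T_1$-minimal sets.
For $j\notin J$, the map $T_j$ has infinite order on $Q_J$.
Indeed, if $T_j^pz\in Hz$ for some $p\ge1$ and $z\in Q_{\{1\}}$, then a power of $T_j$ fixes $z$, and thus fixes every point of $Q_{\{1\}}$ by minimality.

\begin{proposition}\label{propSplit}
Assume that $J^c$ is not empty.
Let $x\in X$, and let $Y$ and $Z$ be the closures of its orbits under $\Z^J$ and $\Z^{J^c}$.
Then $Y$ and $Z$ are conjugate to minimal aperiodic eventually dendric shifts over these two groups, and there is a finite-to-one factor map from $Y\times Z$ onto $X$.
\end{proposition}

\begin{proof}
Write $q=q_J$.
By Proposition~\ref{propSlabs}(ii), the systems $Y$ and $Z$ are minimal, and $Y$ is a fiber of $q$. They are clearly aperiodic.
Applying Proposition~\ref{propTransverse} to each $j\in J^c$ in turn, we obtain the following property.
\begin{itemize}
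\item[(E)] For every finite $F\subset\Z^d$ there is a finite $F'$ such that two points of the same fiber which agree on $F'$ agree on $F+\Z^{J^c}$.
\end{itemize}
Let $W$ be the set $F'$ associated with $F=\{0\}$. Translating by $\Z^J$, we obtain:
\begin{itemize}
\item[(S)] Two points of the same fiber which agree on $W+\Z^J$ are equal.
\end{itemize}
By (S), $Y$ is conjugate to a component of a slab with directions $J$. So it is eventually dendric.

By (E), the maps $T^v:Y\to X$ with $v\in\Z^{J^c}$ are equicontinuous.
Their closure $\I$ for the uniform topology is therefore compact.
Each $\iota\in\I$ commutes with $\Z^J$, so its image is a fiber of $q$.
Each $\iota\in\I$ is also injective.
Indeed, let $y,y'\in Y$ differ at a site $u$, and apply (E) with $F=\{u\}$.
The points $T^vy$ and $T^vy'$ differ on $F'$ for every $v\in\Z^{J^c}$, and so do $\iota(y)$ and $\iota(y')$.

The map $\iota\mapsto\iota(x)$ is continuous from $\I$ onto $Z$.
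It is injective, because the $\Z^J$-orbit of $x$ is dense in $Y$. So it is a homeomorphism, whose inverse we denote by $z\mapsto\iota_z$.
The map $\pi(y,z)=\iota_z(y)$ is continuous, and
\[
\pi(T^uy,T^vz)=T^{u+v}\pi(y,z)\qquad(u\in\Z^J,\ v\in\Z^{J^c}).
\]
Since $X$ is minimal, $\pi$ is a factor map from $Y\times Z$ onto $X$.

Write $z\equiv z'$ if $\iota_z(y)$ and $\iota_{z'}(y)$ agree on $W$ for all $y\in Y$.
This equivalence relation on $Z$ has open classes.
So it has finitely many classes, and the class of $z$ is determined by the restriction of $z$ to some finite set $W'$.
The image of $\iota_z$ is the fiber containing $z$. Hence, by (S),
\begin{equation}\label{eqSeparate}
q(z)=q(z')\ \text{ and }\ z\equiv z'\quad\Longrightarrow\quad z=z'.
\end{equation}
Thus finitely many maps $\iota_z$ have a given image. Since they are injective, $\pi$ is finite-to-one.

Finally, let $F\subset\Z^J$ be a large box, and let $z,z'\in Z$ agree on $F+\Z^{J^c}$.
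They agree on $W'$, so $z\equiv z'$.
The configurations $q(z)$ and $q(z')$ agree on $\Z^{J^c}$ and are invariant under $\Z^J$, so they are equal.
By~\eqref{eqSeparate}, $z=z'$.
So $Z$ is conjugate to a component of a slab with directions $J^c$, and it is eventually dendric.
\end{proof}

\subsection{The classification}

\begin{theorem}[Structure Theorem]\label{thmStructure}
The following conditions on a minimal aperiodic $\Z^d$-shift $X$ are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is eventually dendric.
\item[\rm(ii)] $X$ is eventually acyclic.
\item[\rm(iii)] There are a partition $J_1,\ldots,J_k$ of $\{1,\ldots,d\}$ and a finite-to-one factor map
\[
Y_1\times\cdots\times Y_k\longrightarrow X,
\]
where $Y_l$ is a minimal aperiodic $\Z^{J_l}$-shift which is eventually dendric if $\Card(J_l)=1$, and is a rotation shift if $\Card(J_l)\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
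Conditions (i) and (ii) are equivalent by Proposition~\ref{propModule}.
Rotation shifts are eventually dendric, and this property passes to products and to factors. So (iii) implies (i).

We prove that (i) implies (iii) by induction on $d$.
Let $J$ be the block of the first direction, and let $Y$ be a $\Z^J$-minimal subset of $X$.
If $J^c$ is empty, then $Y=X$. Otherwise, we view $Y$ as an eventually dendric $\Z^J$-shift by Proposition~\ref{propSplit}.
In both cases, $T_1$ has finitely many minimal subsets in $Y$.
So if $\Card(J)\ge2$, then $Y$ is a rotation shift by Theorem~\ref{thmRigidity}.
This concludes the proof when $J^c$ is empty, and in particular when $d=1$.
Otherwise, $X$ is a finite-to-one factor of $Y\times Z$, and we apply the induction hypothesis to $Z$.
\end{proof}

The factor map in (iii) cannot always be chosen to be a conjugacy.

\begin{example}
Let $Y'$ and $\tau$ be as in Example~\ref{exDouble}, and let $X$ be the quotient of $Y'\times Y'$ by the involution $(y,y')\mapsto(\tau y,\tau y')$.
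By Corollary~\ref{corFinite}, it is an eventually dendric $\Z^2$-shift. It is minimal and aperiodic.
Each $T_1$-minimal set meets each $T_2$-minimal set in exactly two points.
In a product of two minimal $\Z$-shifts they would meet in one point, so $X$ is not conjugate to such a product.
Nor is it conjugate to a rotation shift, by Theorem~\ref{thmBases} below, since $T_1$ has infinitely many minimal subsets.
\end{example}

\section{Rotation shifts and specular symmetry}\label{secSpecular}

We end with a characterization of rotation shifts by extension graphs and with a description of their symmetries.

\subsection{Changes of basis}

Boxes and extension graphs can be defined with respect to any basis of $\Z^d$.
It turns out that one additional basis is enough to rule out the products.

\begin{theorem}\label{thmBases}
Let $d\ge2$. The following conditions on a minimal aperiodic $\Z^d$-shift $X$ are equivalent.
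\begin{enumerate}
\item[\rm(i)] $X$ is a rotation shift.
\item[\rm(ii)] $X$ is eventually dendric in every basis of $\Z^d$.
\item[\rm(iii)] $X$ is eventually dendric in the standard basis and in the basis $e_1$, $e_1+e_2,\ldots,e_1+e_d$.
\item[\rm(iv)] $X$ is eventually dendric and $T_1$ has finitely many minimal subsets.
\end{enumerate}
\end{theorem}

\begin{proof}
The definition of a rotation shift does not involve a basis, so (i) implies (ii).
Clearly (ii) implies (iii), and (iv) implies (i) by Theorem~\ref{thmRigidity}.

Assume (iii).
Since $T_1$ acts trivially on $Q_{\{1\}}$, the block $J$ of the first direction is the same in both bases, and so are the group $\Z^J$ and the fibers of $q_J$.
Suppose that there is some $j\notin J$.
By Proposition~\ref{propTransverse} applied in both bases, the powers of $T_j$ and those of $T_1T_j$ are equicontinuous along the fibers, uniformly in the fiber.
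So the same holds for the maps $T_1^m=(T_1T_j)^mT_j^{-m}$.

A fiber is conjugate to a $\Z^J$-shift by Proposition~\ref{propSplit}.
On this shift, the powers of $T_1$ are then given by local rules which read a fixed finite set.
There are finitely many such rules, so $T_1$ has finite order on the fiber. This contradicts aperiodicity.
Hence $J^c$ is empty, and $X$ is a finite union of $T_1$-minimal sets.
\end{proof}

We call $X$ \emph{irreducible} if it is minimal and aperiodic and satisfies these conditions.
The following consequence has no counterpart in dimension one, in view of~\cite{AvilaForni,Keane}.

\begin{corollary}
An irreducible eventually dendric shift of dimension $d\ge2$ is uniquely ergodic and has pure discrete spectrum.
\end{corollary}

\begin{proof}
In the notation of Theorem~\ref{thmRigidity}, a point $x$ is determined by $\theta(x)$ unless $\theta(x)$ lies in the countable set $\Phi-\alpha(\Z^d)$.
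Every invariant probability measure is sent by $\theta$ to the Haar measure, for which this set is negligible.
So there is only one such measure, and $\theta$ is a measurable isomorphism.
\end{proof}

\subsection{Symmetries}

A \emph{symmetry} of $X$ with \emph{linear part} $M\in\mathrm{GL}_d(\Z)$ is a homeomorphism $\psi$ of $X$ such that $\psi T^v=T^{Mv}\psi$ for all $v$.
For instance, a specular set is closed under taking inverses, so the shift it defines has the symmetry $(x_n)\mapsto(x_{-n}^{-1})$, with linear part $-1$.
The natural codings of linear involutions without connections are of this kind~\cite{Specular}.
In higher dimension, the central symmetry is the only one possible in the irreducible case, and it always comes from a reflection of the circles.

\begin{corollary}
Let $X$ be an irreducible eventually dendric shift of dimension $d\ge2$, and let $\theta:X\to G$ be as in Theorem~\ref{thmRigidity}.
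Every symmetry $\psi$ of $X$ has linear part $\mathrm{Id}$ or $-\mathrm{Id}$.
In the second case there is $g_0\in G$ such that $\theta(\psi x)=g_0-\theta(x)$ for all $x\in X$.
\end{corollary}

\begin{proof}
Since $\theta$ is the maximal equicontinuous factor, $\psi$ induces a homeomorphism $\hat\psi$ of $G$ such that $\hat\psi(g+\alpha(v))=\hat\psi(g)+\alpha(Mv)$.
Set $g_0=\hat\psi(0)$.
The map $g\mapsto\hat\psi(g)-g_0$ sends $\alpha(v)$ to $\alpha(Mv)$, so by density it is an automorphism of $G$.
On the circle which is the identity component of $G$, it is the multiplication by some $\epsilon\in\{1,-1\}$.
Thus $\alpha(Mv)=\alpha(\epsilon v)$ for all $v$ in a subgroup of finite index of $\Z^d$.
Since $\alpha$ is injective, $M=\epsilon\,\mathrm{Id}$.
By density again, $\hat\psi(g)=g_0+\epsilon g$ for all $g\in G$.
\end{proof}

\end{document}
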